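# A Simpler Algorithm for Shortest Paths among Curved Obstacles in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Euclidean shortest paths among $h$ pairwise disjoint curved obstacles (splinegons) with $n$ vertices in total. Chen and Wang showed that a shortest path between two points can be found in $O(n\log n+k)$ or $O(n+h\log^{1+\epsilon}h+k)$ time, where $k=O(h^2)$ counts certain free common tangents. Their proof rests on a long amortized analysis of flips in a pseudo-triangulation, and it also builds a Voronoi diagram. We prove the same bounds with neither. A left-to-right sweep finds the tangents, using only lists that are split or changed at their ends. The vertical decomposition that guides the sweep also contracts the tangent graph to $O(h)$ nodes.

## 1 Introduction

Shortest paths among polygonal obstacles are well understood. Curved obstacles are harder, because the bisectors used by the fastest polygon algorithms then depend on arc lengths. Chen and Wang [5] gave an exact algorithm for curved obstacles that needs no such bisectors. This paper gives a simpler proof of their theorem.

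### 1.1 The Setting and Our Results

A *splinegon* is a simple region obtained from a polygon by replacing each edge with a convex curve of constant complexity. We use the model of [5], in which primitives on a constant number of edges take $O(1)$ time. These include intersections with a line, extreme points, tangents and arc lengths. As in [5], we assume general position, both for the input and for the domain derived from it in Section 4. Ties are broken by the usual symbolic perturbation.

The input consists of points $s,t$ and $h$ pairwise disjoint splinegons with $n$ vertices in total. We count $s$ and $t$ as obstacles, enclose everything in a rectangle $\mathcal R$, and write $\mathcal F$ for the free part of $\mathcal R$. We compute a shortest $s$-$t$ path in $\mathcal F$ in $O(n\log n+k)$ or $O(n+h\log^{1+\epsilon}h+k)$ time, for any fixed $\epsilon>0$. Section 4 defines $k$ and compares it with the parameter of [5].

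Two steps account for most of [5]. One lists the tangents in $O(n+h\log h+k)$ time by flipping edges of a pseudo-triangulation, and requires a long case analysis of queue operations. The other contracts the tangent graph with the help of a Voronoi diagram. We replace both. We do not reprove two by-products of [5], namely the Voronoi diagram algorithm and the $O(n)$ working space for listing tangents. Our algorithm uses $O(n+k)$ space.

### 1.2 Previous Work

For polygons, Hershberger and Suri [10] gave an $O(n\log n)$ time algorithm. Wang's algorithm [18], combined with Chan's triangulation [2], takes $O(n+h\log h)$ time. For curved obstacles, Hershberger, Suri and Yıldız [11] obtain near-linear time under an additional assumption on computing with bisectors. Pocchiola and Vegter [17] list the free common tangents of convex obstacles of constant complexity in optimal time, and [5] extends their flip algorithm to obstacles with many edges.

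We borrow the following ideas.

- Sections 3 and 4 follow Bar-Yehuda and Chazelle [1] and Kapoor, Maheshwari and Mitchell [14], as [5] does. They are included for completeness.
- Building a visibility graph from left to right is the strategy of Ghosh and Mount [8]. The map we maintain is essentially a section of the visibility complex [16].
- The amortized analysis of list splitting comes from Jordan sorting [12], and also underlies the splittable queues of [17].
- Contracting boundary arcs to single nodes, and shortcutting two tangents where they cross, go back to Hershberger and Guibas [9] and to Chen, Hershberger and Wang [4].

To our knowledge, the sweep of Section 5 and the choice of arcs in Section 6 are new.

## 2 An Overview of the Algorithm

We first decompose $\mathcal F$ into regions of constant size (Section 3). We then shrink $\mathcal F$ to a domain bounded by $O(h)$ convex chains, together with $O(h)$ connecting paths (Section 4).

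Next we sweep this domain with a vertical line (Section 5). For each free interval of the sweep line, we store the tangent lines that reach it from the left. In the dual plane these form *increasing* curves, because each line turns about a point behind the sweep line. Each new tangent is therefore found either at the end of a list or by splitting a list, and costs $O(1)$ amortized time.

Finally we run Dijkstra's algorithm on a graph with $O(h)$ nodes (Section 6). A tangent that leaves a trapezoid of the vertical decomposition must cross one of its walls, and this fact makes the contraction valid.

## 3 Decomposing the Free Space

A *bounded degree decomposition* cuts $\mathcal F$ by $O(n)$ noncrossing segments, called *diagonals*, into regions with at most four sides and at most three neighbors each. We use two published results.

**Fact 1** ([3, 6, 15]). *For a simple splinegon with $N$ vertices, possibly with slits, one can compute in $O(N)$ time its horizontal decomposition into trapezoids, a structure for point location in it with $O(\log N)$ query time, and the shortest path between two given points. A decomposition into trapezoids can be refined in linear time to a bounded degree decomposition.*

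**Fact 2** ([1]). *The crossings of a line with $p$ disjoint polygons having $N$ vertices in total can be sorted in $O(N+p\log p)$ time.*

**Lemma 1.** *A bounded degree decomposition of $\mathcal F$ can be computed in $O(n\log n)$ or $O(n+h\log^{1+\epsilon}h)$ time.*

**Proof.** To *join* a set $X$ of obstacles is to connect its members and $\partial\mathcal R$ into a tree by horizontal segments that avoid the obstacles of $X$. Cutting along these segments leaves a simple splinegon. Fact 1 then gives a horizontal decomposition of the free space of $X$, and horizontal ray shooting in $O(\log n)$ time. So it suffices to join all obstacles.

One way to join $X$ is to shoot a ray to the right from the rightmost point of each member. No cycle arises, since each ray ends on an object that extends farther right. A plane sweep finds these rays in $O(n\log n)$ time.

For the second bound, store the $y$-ranges of the obstacles in an interval tree with $D=O(\log h)$ levels. The obstacles at one node all cross one horizontal line. Replace each boundary arc between successive crossings by the two legs of a right isosceles triangle on the same side of the line. Arcs on one side are nested or side by side, so we obtain disjoint polygons, and Fact 2 sorts the crossings. A spanning tree of the gaps between consecutive crossings joins the obstacles of the node. All nodes together take $O(n+h\log h)$ time.

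Let $b=\lceil D^\epsilon\rceil$. In round $j=1,\dots,\lceil1/\epsilon\rceil$, cut the tree into subtrees of $b^j$ levels and join the obstacles of each by rays. A horizontal line meets only obstacles stored along one root-to-leaf path. Hence each ray is found by querying at most $b$ structures from the previous round. A round takes $O(n+hb\log n)=O(n+h\log^{1+\epsilon}h)$ time, and the last round joins everything. ∎

## 4 The Corridor Structure and the Parameter $k$

Repeatedly delete the leaves of the dual graph of the decomposition. By Euler's formula, $O(h)$ nodes of degree three remain. The diagonals of their regions are the *doors*. The regions around $s$ form a cycle that contains such a node, so $s$ is an endpoint of a door. The same holds for $t$.

The doors cut $\mathcal F$ into $O(h)$ simple splinegons, called *rooms*, with at most three doors each. In each room, replace every boundary path between consecutive doors by the shortest path in the room with the same ends. These *taut paths* and the doors enclose the room's *hourglass*. By Fact 1, the union $Q$ of the hourglasses is found in $O(n)$ time.

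Let $\Omega$ be the interior of $Q$ with $s$ and $t$ removed. A *corner* is $s$, $t$, or a point of $\partial\Omega$ near which the complement of $\Omega$ is not convex.

**Lemma 2.** *Every shortest $s$-$t$ path lies in $Q$. The boundary of $\Omega$ consists of $O(h)$ corners and $O(h)$ locally convex curves, with $O(n)$ edges and total turning angle $O(h)$. The rest of $Q$ consists of $O(h)$ corridor paths, which attach to $\partial\Omega$ only at corners.*

**Proof.** Shortest paths in a room are unique, so any two meet in a connected set. The doors cut a shortest $s$-$t$ path into shortest paths between door points of single rooms. Such a path cannot cross a taut path and come back, so it stays in the hourglass.

A taut path bends only at the boundary of its room. If it touches a boundary path other than its own, it meets the taut version of that path there. So an hourglass consists of $O(1)$ faces and $O(1)$ paths along which it has zero width. These paths begin at apices, where $\Omega$ has an angle smaller than $\pi$. Along a face, each taut path bends only around its own obstacle, so it is convex toward the face. The boundary of a face has $O(1)$ other turns and turns by $2\pi$ altogether, so its convex sides turn by $O(1)$. Summing over the rooms proves the lemma. ∎

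An end of a segment is a *tangency* if it lies on one of the convex curves and the line of the segment locally supports that curve there. A *relevant tangent* is a segment whose interior lies in $\Omega$ and each of whose ends is a corner or a tangency. Let $k$ be the number of relevant tangents. The curves can be cut into $O(h)$ monotone convex chains, and any two chains or corners contribute $O(1)$ tangents. Thus $k=O(h^2)$.

Chen and Wang instead partition the complement of $\Omega$ into $O(h)$ convex splinegons and count all free common tangents of these. For any such partition, our $k$ is at most their count plus $O(h)$. To see this, add the outside of $\mathcal R$ as four more convex sets, which adds $O(h)$ tangents. At a tangency, the line supports the convex set containing that point. A corner other than $s,t$ lies on at least two of the sets. A line arriving there from $\Omega$ enters the interior of at most one of them, so it supports another. Hence every relevant tangent is a free common tangent of the sets.

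## 5 Computing the Relevant Tangents

### 5.1 Preliminaries

Cut the convex curves at their *turning points*, where they are locally leftmost or rightmost. This gives $O(h)$ $x$-monotone *chains*. A chain is a *floor* if $\Omega$ lies above it, and a *ceiling* otherwise. From left to right, the slope of a floor decreases and that of a ceiling increases. We allow slopes $\pm\infty$, and we treat a nonsmooth point inside a chain as an edge of length zero along which the tangent turns.

Corners and turning points are called *sites*. A *link* is a segment whose interior lies in $\Omega$ and each of whose ends is a site or a tangency. By general position, no two sites lie on a vertical line, no link is vertical, and no two links are collinear. We will compute all links, so we first count them.

**Lemma 3.** *There are $O(k+h)$ links.*

**Proof.** Consider the following families of rotating rays: those tangent to one convex curve in one orientation, and those leaving one corner. Together they rotate by $O(h)$. Cut the families at every ray that begins with a relevant tangent, and then further, into $O(k+h)$ intervals that each rotate by less than $\pi$.

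Inside an interval, the first boundary point hit is never a corner or a tangency. It therefore moves continuously along one convex curve, which the ray always crosses transversally. The direction of the curve at this point thus varies by less than $2\pi$, so at most two turning points are hit. Each is hit once, since the rays of an interval do not cross. Hence $O(k+h)$ links have a corner or a tangency at one end.

For links between two turning points, repeat the argument with the rays leaving each turning point, cut at the links just counted. ∎

Draw vertical *walls* in $\Omega$ up and down from each site. They cut $\Omega$ into $O(h)$ *trapezoids*, each bounded by parts of one floor and one ceiling. A sweep that keeps the chains in a search tree finds the walls in $O(n+h\log h)$ time: each chain has a pointer to its current edge, which is advanced only when the chain is compared with a site. We split the edges at the feet of the walls.

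We need one more data structure.

**Lemma 4.** *Starting from empty lists, any $N$ of the following operations take $O(N)$ time in total:*

- *push or pop an item at either end of a list;*
- *split a given list at the first item that passes a monotone constant-time test;*
- *given an item, find its list and split it there.*

**Proof.** Use level-linked $(2,4)$-trees [12, 13]. They support pushes and pops in $O(1)$ amortized time. They support a split into parts of sizes $a$ and $b$ in $O(1+\log(1+\min(a,b)))$ amortized time, including a finger search between the split position and the nearer end. The end items of a list point to its header.

Give a list of size $a$ the potential $a-\log_2(1+a)\ge0$. A push or pop raises it by at most $1$. A split lowers the total potential by
$$\log_2\frac{(1+a)(1+b)}{1+a+b}\ \ge\ \log_2(1+\min(a,b))-1,$$
which pays for the split. ∎

### 5.2 The Map of a Window

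A *window* is a component of the intersection of $\Omega$ with the vertical sweep line. Represent a nonvertical line by the point $(m,y)$, where $m$ is its slope and $y$ is its height at the sweep line. The lines meeting a window form a horizontal *strip* in this dual plane.

Follow such a line leftward from the window to its first point on $\partial\Omega$. If that point is a site or a tangency, the line is *critical* and the point is its *source*. The critical lines form curves in the strip, which we store as *pieces*. A piece is an interval of lines through one site or tangent to one edge. It is recorded by that site or edge and its two extreme slopes, so its record remains valid as the sweep line moves.

**Observation 1.** *Along every piece, $y$ increases with $m$.*

Indeed, $dy/dm$ is the horizontal distance from the source to the sweep line.

The critical curves divide the strip into *cells*, which form the *map* of the window. By Observation 1, a horizontal line traversed from left to right enters a cell through its *upper side* and leaves through its *lower side*. There are two exceptions. The leftmost cell, the *ceiling cell*, has no upper side. The rightmost cell, the *floor cell*, has no lower side.

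The tangent to the floor at the bottom of the window is the *floor tip*. It lies on the bottom of the strip, and the cell just to its left is its *tip cell* $T$ (Figure 1).

```
                   ceiling tip            /
top     ----------------------*----------/------------
                             /          /
          ceiling cell      /    T     /   floor cell
                           /          /
bottom  ------------------/----------*----------------
                         /          floor tip
```
*Figure 1. A map with three cells. Slope increases to the right.*

Let the sweep line move without passing a site. A line that stays in the strip keeps its first boundary point on the left. A line on the bottom of the strip leaves the strip if it is to the left of the floor tip. If it is to the right of the tip, it enters the strip, and it joins the floor cell because it has just crossed the floor. The tip itself moves toward smaller slopes, leaving behind a *growing piece* between $T$ and the floor cell.

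The ceiling behaves symmetrically under $(m,y)\mapsto(-m,-y)$, which exchanges upper with lower and front with back. The two tips are the only origin of new critical lines.

For each cell $F$ we keep two lists of pieces, $U(F)$ and $L(F)$, ordered by slope. We maintain two invariants.

- **(I1)** Each nonempty list forms a continuous curve. The parts of $U(F)$ and $L(F)$ inside the strip are the upper and lower sides of $F$. A piece inside the strip has two copies, called *twins*. They lie in the lists of the two adjacent cells and point to each other.
- **(I2)** The list $L(T)$ and the upper list of the floor cell begin with the growing piece. The list $U(T)$, unless empty, begins with a piece that meets the bottom of the strip. The symmetric statements hold for the ceiling.

Lists may stick out of the strip. We do not clip them as the window moves, and a cell that leaves the strip is never visited again.

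### 5.3 Advancing a Window

While a window crosses a trapezoid, the floor causes three kinds of events. The ceiling causes three symmetric ones.

**(a) The floor reaches the end of an edge.** Freeze the growing piece. Push a new growing piece on the front of $L(T)$ and of the upper list of the floor cell.

**(b) The last line of the first piece of $U(T)$ leaves the strip.** Pop that piece.

**(c) The floor tip reaches the first piece $e$ of $U(T)$.** The tip is now tangent to the floor and has a source on the left, so we report a link. The twin $e'$ of $e$ lies in $L(T')$ for some cell $T'$. Find this list, split it at $e'$, and discard the pieces before $e'$. Trim $e$ and $e'$ so that they begin at the tip. The two sides of $T$ now meet at this line, and $T'$ becomes the tip cell. Start a new growing piece as in (a), and pop $U(T')$ until (I2) holds.

Each event time is given by a primitive on the current floor edge and, for (b) and (c), the first piece of $U(T)$. After every event we recompute the six candidate times and take the earliest. Different windows do not interact, so no priority queue is needed.

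No other update is required. A list of a current cell meets the bottom of the strip at or to the left of the floor tip, if at all. By Observation 1, its lines below the strip have smaller slopes still, so they stay below. They could return only if the tip first reached the list. The first list to the left of the tip is $U(T)$, and by (I2) the tip reaches it on its first piece. This is event (c), which removes exactly the parts that the floor now hides. The same argument applies at the top, so (I1) and (I2) are preserved.

### 5.4 Passing a Site

We handle the sites from left to right. At a site $p$, advance every window whose closure contains $p$ to the abscissa of $p$. In each such window, the lines through $p$ form a horizontal line $p^*$ in the closed strip.

Walk along $p^*$ from the ceiling cell to the floor cell. In the current cell $F$, split $L(F)$ at the first piece whose last line passes through or above $p$. This test is monotone by Observation 1, and by (I1) it finds the piece through which $p^*$ leaves $F$. The twin of this piece lies in the upper list of the next cell. Split that list at the twin, cut both copies at the crossing, and continue. Every crossing other than a tip is a link ending at $p$, and we report it.

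Each visited cell is now divided in two. Push its part of $p^*$ on the front of the lower list of the upper portion, and on the back of the upper list of the lower portion. The map falls into an *upper half* and a *lower half*, and unvisited cells need no change. We keep an upper half only if its window contains the points just above $p$, and likewise for a lower half. The maps to the right of $p$ are built as follows.

1. **No chain starts at $p$.** Either no half is kept or both are. In the second case, glue them along $p^*$: subdivide the two copies of $p^*$ at each other's breakpoints, and make matching pieces twins. These pieces lie at the ends of their lists.

2. **Some chain starts at $p$.** The upper half, if kept, takes the highest such chain as its floor. Let $\mu$ be the initial slope of this chain. Scan $p^*$ for the piece containing slope $\mu$, trim it to begin at $\mu$, and make its cell the tip cell. Create a new floor cell whose upper list consists of twins of the pieces of $p^*$ from $\mu$ onward, and start a growing piece. Treat the lower half symmetrically.

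3. **In addition, a window opens between a floor and a ceiling that both start at $p$.** Let their slopes be $\mu\le\nu$. The new map has only a floor cell and a ceiling cell. They are separated by the piece of $p^*$ with slopes in $[\mu,\nu]$ and the two growing pieces.

A line that misses $p$ keeps its first boundary point on the left. A line through $p$ that continues into $\Omega$ now has source $p$. The other lines of $p^*$ leave the strip at once, which (I1) permits. Hence both invariants hold just to the right of $p$.

### 5.5 Correctness and Time Complexity

Let $uv$ be a link with $u$ to the left of $v$. Just before the sweep reaches $v$, the line $uv$ is critical with source $u$. If $v$ is a site, the walk along $v^*$ crosses this line. Otherwise $v$ is a tangency, so a tip reaches the line and event (c) or its mirror image occurs. Thus every link is reported.

Apart from pops, we perform $O(1)$ list operations and $O(1)$ other work per edge, per link, and per pair of a site and an incident window. There are $O(h)$ such pairs. Every pop, and hence every event (b), is charged to a push. Lemmas 3 and 4 give the following result.

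**Theorem 1.** *Given $\Omega$, all links can be computed in $O(n+h\log h+k)$ time, together with the edges that contain their ends.*

## 6 Finding a Shortest Path

A link is *short* if it lies in a single trapezoid. Each trapezoid contains $O(1)$ short links. Call the following $O(h)$ points *stations*:

- the sites, the feet of the walls, and the ends of the corridor paths;
- in each trapezoid, a highest point of the floor and a lowest point of the ceiling;
- the ends of the short links.

The stations cut the chains into $O(h)$ *arcs*, each monotone in both $x$ and $y$. A link that ends in the interior of an arc is not short, so it crosses a wall of that arc's trapezoid. This gives the following.

**Observation 2.** *Let $uv$ be a link with $u$ interior to an arc $A$. Then $uv$ spans the $x$-range of the part of $A$ on $v$'s side of $u$. If $v$ is also interior to an arc $B$, the $x$-ranges of $A$ and $B$ do not overlap.*

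Let $c_A$ be the end of $A$ at which $A$ is flattest. Fix a direction of travel $\sigma\in\{\text{left},\text{right}\}$. For $p\in A$, let $\lambda(p)$ be the length of $A$ from $c_A$ to $p$, taken negative if $p$ precedes $c_A$ in direction $\sigma$.

The directed graph $H$ has a node for each station, and a node $A^\sigma$ for each arc $A$ and direction $\sigma$. Its edges are as follows.

- If $A$ runs from $a$ to $b$ in direction $\sigma$, there is an edge $a\to A^\sigma$ of weight $-\lambda(a)$ and an edge $A^\sigma\to b$ of weight $\lambda(b)$.
- Each link, traversed from $u$ to $v$ in direction $\sigma$, gives an edge of weight $\lambda(u)+|uv|-\lambda(v)$. An end interior to an arc $A$ is represented by $A^\sigma$. An end that is a station is represented by that station, with $\lambda=0$.
- Each corridor path gives an edge in both directions, weighted by its length.

The graph has $O(h)$ nodes and $O(k+h)$ edges. Each boundary edge belongs to one trapezoid, which has $O(1)$ arcs. So, with prefix sums of edge lengths, we build $H$ in $O(n+k)$ time.

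**Lemma 5.** *All weights in $H$ are nonnegative.*

**Proof.** Only link edges need an argument. If $\lambda(u)<0$, then $c_A$ lies ahead of $u$, and the arc from $u$ to $c_A$ is nowhere steeper than the link. By Observation 2 the link spans the $x$-range of this arc, so the part of the link over that range has length at least $-\lambda(u)$. Symmetrically, if $\lambda(v)>0$, a final part of the link has length at least $\lambda(v)$. The two parts do not overlap, again by Observation 2. ∎

**Lemma 6.** *The distance from $s$ to $t$ in $H$ equals their distance in $\mathcal F$.*

**Proof.** By Lemma 2, a shortest path lies in $Q$. It is straight inside $\Omega$. Where it meets or leaves a chain away from the sites, it does so tangentially and keeps its horizontal direction, since otherwise it could be shortened. It therefore consists of links, parts of arcs and corridor paths. A visit to an arc $A$ from $q$ to $p$ in direction $\sigma$ corresponds to a passage through $A^\sigma$. The two $\lambda$-terms of this passage sum to $\lambda(p)-\lambda(q)$, the length of the visit. So $H$ has a walk of the same length.

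Conversely, take an $s$-$t$ walk in $H$. Its weight is the total length of its links and corridor paths, plus $\lambda(p)-\lambda(q)$ for each passage through a node $A^\sigma$ that arrives at $q$ and leaves at $p$. If $p$ does not precede $q$, we follow $A$ from $q$ to $p$.

Otherwise, $p$ and $q$ are both interior to $A$, and so both are ends of links. The lines of these links are tangent to $A$, and they meet at a point $z$ whose abscissa lies between those of $p$ and $q$. By Observation 2, $z$ lies on both links. Switch from one link to the other at $z$. This saves $|zq|+|pz|$, which by convexity is at least $\lambda(q)-\lambda(p)$. The portions removed from the two ends of one link do not overlap, by Observation 2. We obtain a path in $Q$ whose length is at most the weight of the walk. ∎

Dijkstra's algorithm with Fibonacci heaps [7] finds a shortest walk in $O(h\log h+k)$ time. This walk repeats no node, so the proof of Lemma 6 turns it into a shortest path in $O(n)$ time.

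**Theorem 2.** *Given $Q$, a shortest $s$-$t$ path can be computed in $O(n+h\log h+k)$ time.*

## 7 Putting the Steps Together

Lemma 1 provides the decomposition, Section 4 derives $Q$ from it in linear time, and Theorem 2 finds the path. This proves the main theorem of [5].

**Theorem 3.** *Given two points $s,t$ and $h$ pairwise disjoint splinegons with $n$ vertices in total, a shortest obstacle-avoiding $s$-$t$ path can be computed in $O(n\log n+k)$ time, or in $O(n+h\log^{1+\epsilon}h+k)$ time for any fixed $\epsilon>0$. Here $k=O(h^2)$ is the number of relevant tangents.*

If all obstacles are convex, we skip Sections 3 and 4 and take $Q=\mathcal F$. The relevant tangents are then the free common tangents, together with $O(h)$ segments ending at corners of $\mathcal R$. So both the free common tangents and a shortest path are found in $O(n+h\log h+k)$ time, as in [5].

## 8 Conclusions

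After the corridor reduction, the theorem follows from two elementary facts. Lines turning about a point behind the sweep line form increasing dual curves, and a tangent leaving a trapezoid crosses a wall. The factor $\log^\epsilon h$ arises only in Lemma 1. Chan [2] removed it for polygons, and extending his algorithm to splinegons would give $O(n+h\log h+k)$ time throughout.
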